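\documentclass[epjST]{svjour}

\usepackage{amssymb,amsmath}

\def\intk{\int_{\vec{k}}}
\def\tr{\operatorname{tr}}

\begin{document}

\title{Critical velocity of antiferromagnetic spin-1 Bose-Einstein condensates beyond the mean-field approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\institute{}

\abstract{
We calculate the critical velocity of a dilute, partially polarized, antiferromagnetic spin-1 Bose gas to first order beyond mean-field theory, at every temperature outside the critical region. The correction is given by one explicit momentum integral. At low temperature the critical velocity falls as $T^{4/3}$ in a magnetized gas and as $T^2$ in an unmagnetized one, and the $T^{4/3}$ law is not restricted to weak interaction. At temperatures comparable to the condensation temperature the correction is of relative order $(na^3)^{1/6}$. We also find that at finite temperature the critical velocity is in general not the spin-wave speed of the gas at rest.
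}

\maketitle

\section{Introduction}
\label{intro}

A uniform superflow is locally stable as long as every excitation costs a positive energy in the frame of the container \cite{PS}. For an antiferromagnetic spin-1 condensate \cite{Ho,OM}, Szirmai showed in the Bogoliubov approximation that spin waves are the first to violate this condition \cite{Szirmai}. He then obtained the temperature dependence of the critical velocity by identifying it with the spin-wave speed of the gas at rest, taken from the Hartree-RPA theory \cite{KSS}. Related mean-field thresholds are known for obstacles in binary superfluids \cite{Jung,Larre}.

At finite temperature, however, the thermal cloud stays with the container, so the moving state is not a Galilean image of the state at rest. Navez and Graham included this effect for a scalar gas in the Hartree--Fock-RPA approximation and found a subsonic threshold \cite{NG}. Andreev and Melnikovsky formulated the general criterion, that of thermodynamic stability, and applied it to the phonon-roton model of helium \cite{AM}; see also \cite{GSM,Gavassino}. Systematic corrections to mean-field theory in multicomponent gases are known at zero temperature \cite{UKU,PKU,RLR}, and at finite temperature for binary mixtures at rest or in slow flow \cite{FS,OG}. To our knowledge they have not been obtained at the threshold of a flow at finite temperature, even for a scalar gas.

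In this paper we obtain the complete first correction to the critical velocity, Eq.~\eqref{eq:main}. It includes exchange, quantum fluctuations, the quadratic Zeeman effect and the motion of the condensate through the cloud. The Hartree-RPA temperature dependence turns out to be modified in every temperature region. At the lowest temperatures the exponent itself changes, because the spin waves running upstream have a cubic dispersion at the threshold and are therefore abundantly excited. The same calculation gives the first correction for the scalar gas, which at high temperature is about twice that implied by \cite{NG}.

We use the loop expansion of the dilute gas. Its first-order coefficient is calculated without further approximation. The size of the higher orders is obtained, as usual, by power counting, and we do not claim a mathematically rigorous bound on them.

\section{The formulation of the stability problem for a condensate moving through its thermal cloud}
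\label{sec:form}

We set $\hslash=M=k_B=1$. The homogeneous three-dimensional gas is described by
\begin{equation}
\mathcal H=\int d^3r\,\Big\{\sum_{r=0,\pm}\psi_r^\dagger\Big(-\frac{\nabla^2}{2}-\mu-rh+r^2q\Big)\psi_r
+\frac12:\!c_n\hat n^2+c_s\hat{\vec F}^2\!:\Big\},
\end{equation}
where $\hat n$ and $\hat{\vec F}$ are the particle and spin densities, $c_n=4\pi a$, and $0<c_s<c_n$. The multipliers $\mu$ and $h$ fix the density $n$ and the magnetization $m\ge0$. The quadratic Zeeman energy $q$ is zero in \cite{Szirmai}. We write the two conserved densities as $n_\pm=(n\pm m)/2$.

We study the P2 phase, in which the components $r=\pm$ are condensed. Their phases are independent, so there are two superfluid velocities $\vec v_\pm$, which can be imposed by twisted boundary conditions. Let $F(T;n_\pm,\vec v_\pm)$ be the free energy density with the normal component at rest. The flow of interest has $\vec v_+=\vec v_-=\vec v_0$ along the $x$ axis. Following \cite{AM,GSM}, the critical velocity $v_c$ is the value of $v_0$ at which the Hessian of $F$ with respect to $(n_\pm,\vec v_\pm)$ ceases to be positive definite. It is the limit of local stability of the uniform flow. The velocity components perpendicular to $\vec v_0$ decouple by symmetry. Their block is positive at leading order, so only the $x$ components $v_\pm$ are kept.

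This is Landau's criterion in static form. Eliminating the densities from the Hessian leaves the phase stiffness matrix, whose inverse gives the $1/k^2$ singularity of the zero-frequency Green's function. A null vector therefore signals an excitation whose frequency passes through zero, which is also the threshold condition of \cite{NG}. At $T=0$ long waves obey
\begin{equation}
\label{eq:hydro}
\partial_t n_r+\partial_x\frac{\partial F}{\partial v_r}=0,\qquad
\partial_t v_r+\partial_x\frac{\partial F}{\partial n_r}=0 .
\end{equation}
A null vector is then a wave standing still in the container, and by Galilean invariance $v_c$ is the exact spin-wave speed.

To specify the expansion we introduce
\begin{equation}
n_T=\zeta(3/2)\Big(\frac{T}{2\pi}\Big)^{3/2},\qquad \nu=n-3n_T,\qquad
\eta=(c_n\nu+T)\sqrt{\frac{c_n}{\nu}} .
\end{equation}
Here $\nu>0$ is the condensate density of the ideal gas. We expand in $\eta$ at fixed $c_s/c_n$, $q/(c_s\nu)$ and $m/\nu<1$. The parameter $\eta$ is of order $(na^3)^{1/2}$ at $T=0$, and of order $(na^3)^{1/6}$ at a fixed fraction of the condensation temperature.

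\section{Bogoliubov theory with two condensate velocities}
\label{sec:bogo}

The mean-field free energy is
\begin{equation}
F_0=\frac12\sum_{r=\pm}n_rv_r^2+\frac12\sum_{r,s=\pm}g_{rs}n_rn_s+qn,\qquad g_{rs}=c_n+rs\,c_s .
\end{equation}
Its Hessian is positive when $v_0^2$ lies below both eigenvalues of the matrix $K_{rs}=\sqrt{n_rn_s}\,g_{rs}$. These are \cite{OM,Szirmai}
\begin{equation}
\label{eq:rho}
\rho_{1,2}=c_{1,2}^2=\frac{(c_n+c_s)n}{2}\pm\frac12\sqrt{(c_n-c_s)^2n^2+4c_nc_sm^2},
\end{equation}
so the mean-field threshold is $v_0=c_2$. The eigenvectors are $u^{(1)}=(\cos\beta,\sin\beta)$ and $u^{(2)}=(-\sin\beta,\cos\beta)$, where
\begin{equation}
\cot2\beta=\frac{(c_n+c_s)\,m}{(c_n-c_s)\sqrt{n^2-m^2}},\qquad 0<\beta\le\frac\pi4 .
\end{equation}
At the threshold the Hessian has a single null vector. It is tangent to the line
\begin{equation}
\label{eq:line}
n_r(\varepsilon)=n_r(1+\varepsilon\alpha_r),\qquad
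v_r(\varepsilon)=v_0-\varepsilon c_2\alpha_r,\qquad
\alpha_r=u^{(2)}_r/\sqrt{n_r}.
\end{equation}
Primes will denote derivatives along this line at $\varepsilon=0$. Since $\sum_rn_r\alpha_r^2=1$, we have $F_0''=2c_2(c_2-v_0)$.

We shall need the matrix $A=\mathrm{diag}(\alpha_+,\alpha_-)$ in the eigenbasis of $K$,
\begin{equation}
A_{ij}=\sum_{r=\pm}\frac{u^{(i)}_ru^{(j)}_ru^{(2)}_r}{\sqrt{n_r}},\qquad
A_{22}=\frac{\cos^3\beta}{\sqrt{n_-}}-\frac{\sin^3\beta}{\sqrt{n_+}} .
\end{equation}
Note that $A_{22}>0$ whenever $m>0$. In the limit $c_s/c_n\to0$ one has $\cos2\beta=m/n$, and therefore
\begin{equation}
\label{eq:Alimit}
A_{11}=0,\quad A_{12}^2=\frac1n,\quad A_{22}^2=\frac{4m^2}{n(n^2-m^2)},\quad
\rho_1=c_nn,\quad \rho_2=\frac{4c_sn_+n_-}{n}.
\end{equation}
For $m=0$ these values hold at any $c_s/c_n$.

The one-loop correction to the grand potential is the free energy of the Bogoliubov quasiparticles. A first-order correction is unchanged by a Legendre transformation, so $F=F_0+\Phi$ with
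\begin{equation}
\label{eq:Phi}
\Phi=\sum_{j=0,1,2}\intk\Big[\frac{\omega_j}{2}+T\ln\big(1-e^{-\omega_j/T}\big)\Big],\qquad
\intk=\int\frac{d^3k}{(2\pi)^3}.
\end{equation}
In the zero-point term we subtract the powers $k^2$, $k^0$ and $k^{-2}$ of the angle-averaged integrand at large $k$. This amounts to normal ordering and the second Born renormalization of the couplings. First-order perturbation theory for the vanishing eigenvalue of the Hessian gives the condition $F_0''+\Phi''=0$, that is
\begin{equation}
\label{eq:shift}
v_c^2=\rho_2+\Phi''.
\end{equation}

The line \eqref{eq:line} makes the two velocities unequal, so the spectrum is needed for $v_+\ne v_-$. Let $e=k^2/2$, $\hat v=\mathrm{diag}(v_+,v_-)$, $\bar v=(v_++v_-)/2$ and $w=(v_+-v_-)/2$. The linearized Gross-Pitaevskii equations of the condensed components are
\[
(\omega-k_xv_r)^2\delta n_r=e^2\delta n_r+k^2n_r\sum_sg_{rs}\delta n_s .
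\]
They give the density and spin branches $\omega_{1,2}$ through
\begin{subequations}
\label{eq:disp}
\begin{equation}
\label{eq:disp12}
\det\big[e^2+k^2K-(\omega-k_x\hat v)^2\big]=0 .
\end{equation}
Atoms with $r=0$ feel the potential $(c_n+c_s)n-\mu$, where $\mu=c_nn+q+(v_+^2+v_-^2)/4$. They are created in pairs of total momentum $2\bar v$ by the term $c_s\psi_0^{\dagger2}\psi_+\psi_-$. Measuring their momentum from $\bar v$, we get
\begin{equation}
\label{eq:disp0}
(e+X-w^2/2)^2-Y^2-(\omega_0-k_x\bar v)^2=0,
\end{equation}
\end{subequations}
with $X=c_sn-q$ and $Y=2c_s\sqrt{n_+n_-}$. At $\varepsilon=0$ all three branches have the form $\omega_j=E_j+v_0k_x$, where $E_{1,2}^2=e^2+k^2\rho_{1,2}$ and $E_0^2=(e+X)^2-Y^2$.

Inside the P2 phase $X>Y$. The third branch then stays gapped at the threshold. Indeed, $\min_k E_0^2/k^2=X+\sqrt{X^2-Y^2}>Y$, while the trial vector $(-\sqrt{n_-},\sqrt{n_+})$ for $K$ shows that $\rho_2\le4c_sn_+n_-/n\le Y$. We also include the isotropic point $m=q=0$, as the limit $q\to0^-$. There the branches $0$ and $2$ are equivalent by spin rotation symmetry.

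We now differentiate the spectrum. Put $y=\omega-v_0k_x$ and $p=c_2k_x$. Along the line \eqref{eq:line}, a diagonal similarity transformation brings the matrix in \eqref{eq:disp12} to
\begin{equation}
\label{eq:M}
\mathcal M=e^2+k^2K-y^2+\varepsilon\,(k^2K-2py)A-\varepsilon^2p^2A^2 .
\end{equation}
In the eigenbasis of $K$ the root near $y=E_j$ solves $\mathcal M_{jj}=\mathcal M_{12}\mathcal M_{21}/\mathcal M_{\bar\jmath\bar\jmath}$, where $\bar\jmath=3-j$. The numerator is of order $\varepsilon^2$, so the denominator may be replaced by $k^2(\rho_{\bar\jmath}-\rho_j)$. The orders $\varepsilon$ and $\varepsilon^2$ give, for $j=1,2$,
\begin{subequations}
\label{eq:der}
\begin{align}
\omega_j'&=A_{jj}\Big(\frac{k^2\rho_j}{2E_j}-p\Big),\\
\omega_j''&=-A_{jj}^2\frac{k^4\rho_j^2}{4E_j^3}
-\frac{A_{12}^2}{E_j}\bigg[p^2+\frac{(k^2\rho_1-2pE_j)(k^2\rho_2-2pE_j)}{k^2(\rho_{\bar\jmath}-\rho_j)}\bigg].
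\label{eq:der2}
\end{align}
For the third branch we define $\bar\alpha=(\alpha_++\alpha_-)/2$, $\tilde\alpha=(\alpha_+-\alpha_-)/2$ and $b=c_s\sum_rn_r\alpha_r$. Equation \eqref{eq:disp0} then yields
\begin{align}
\omega_0'&=\frac{(e+X)b-Y^2\bar\alpha}{E_0}-p\bar\alpha,\\
\omega_0''&=\frac{b^2-(e+X)\rho_2\tilde\alpha^2-Y^2\alpha_+\alpha_--(\omega_0'+p\bar\alpha)^2}{E_0}.
\end{align}
\end{subequations}
None of these derivatives depends on $v_0$.

At $T=0$ we have $\Phi''=\frac12\sum_j\intk\omega_j''$. The angular average removes the terms odd in $p$ and replaces $p^2$ by $\rho_2k^2/3$. The remaining integrals for $j=1,2$ are $\frac12\intk E_j=8\rho_j^{5/2}/(15\pi^2)$ and its first two derivatives with respect to $\rho_j$. Hence
\begin{multline}
\label{eq:T0}
v_c^2(0)=\rho_2+\frac{2}{\pi^2}\sum_{j=1,2}A_{jj}^2c_j^5+\frac12\intk\omega_0''\\
+\frac{8\rho_2A_{12}^2}{\pi^2}\bigg[\frac{\rho_1}{3}\frac{c_1^3-c_2^3}{\rho_1-\rho_2}
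+\frac{4}{45}\frac{c_1^5-c_2^5}{\rho_1-\rho_2}-\frac{c_1^3+c_2^3}{9}\bigg].
\end{multline}
At the isotropic point $\omega_0'=0$ and $\omega_0''=-\rho_2e/(nE_2)$, and the third term equals $-4c_2^5/(3\pi^2n)$. For $c_s\ll c_n$ the whole expression reduces to $\rho_2[1+\frac{896}{45}\sqrt{na^3/\pi}\,]$.

Equation \eqref{eq:T0} is the spin-1 counterpart, at arbitrary polarization, of the spin sound correction of a symmetric mixture \cite{RLR}. As a check, a scalar gas with coupling $g$ has a single branch with $\rho_2=gn$ and $A_{22}^2=1/n$. Equation \eqref{eq:T0} then gives Beliaev's squared sound speed $gn[1+16\sqrt{na^3/\pi}\,]$ \cite{Beliaev}.

\section{First-order theory at finite temperature}
\label{sec:finiteT}

With $f_j=(e^{\omega_j/T}-1)^{-1}$, Eq.~\eqref{eq:Phi} gives
\begin{equation}
\label{eq:Phipp}
\Phi''=\sum_{j=0,1,2}\intk\Big[\Big(\frac12+f_j\Big)\omega_j''-\frac{f_j(1+f_j)}{T}\,\omega_j'^{\,2}\Big].
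\end{equation}
Before using this in \eqref{eq:shift} we must show that it is finite at the threshold, treat a thermal cloud that is not small, and examine the higher orders.

For the first point let $\xi=k_x/k$ and $\delta=c_2-v_0\ge0$, and measure $k$ and $\delta$ in units of $c_2$. For $k\le1$ and small $\delta$, Eqs.~\eqref{eq:der} give $|\omega_2'|,|\omega_2''|\le Ck$ with a constant $C$, while
\begin{equation}
\omega_2=\delta k+v_0k(1+\xi)+(E_2-c_2k)\ge C^{-1}k\,(\delta+1+\xi+k^2).
\end{equation}
We use $f\le T/\omega$ and $f(1+f)\le T^2/\omega^2$. The thermal terms of the soft branch are then bounded by a constant times
\begin{equation}
T\int_0^1k^2dk\int_{-1}^1\frac{d\xi}{(\delta+1+\xi+k^2)^2}\le T\int_0^1\frac{k^2\,dk}{\delta+k^2}\le T .
\end{equation}
The same estimate bounds their derivative with respect to $\delta$ by a constant times $T\delta^{-1/2}$. It also covers the third branch at the isotropic point. Thus $\Phi''$ has a finite limit at $v_0=c_2$, approached with an error $O(\delta^{1/2})$. The curvature of the dispersion is essential here, since the limit would be infinite for strictly linear spin waves.

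For the second point consider $T\gg\rho_1$. We write $\Phi$ as $\frac T2\sum_l\intk$ of the logarithms of the left-hand sides of Eqs.~\eqref{eq:disp}, taken at the frequencies $2\pi ilT$. The terms with $l\ne0$ can be expanded in the mean-field energies and in $v_r^2$, which generates the powers $T^{5/2},T^{3/2},T^{1/2},\dots$ The first is the free energy $\Phi_{\rm id}$ of the saturated ideal gas, and the second is its first-order energy shift. Calling the $l=0$ term $\Phi_{\rm cl}$, we have
\begin{equation}
\label{eq:highT}
\Phi=\Phi_{\rm id}(T)+n_TU+\Phi_{\rm cl}+O(T^{1/2}\rho_1^2),\qquad \Phi_{\rm cl}=O(Tc_1^3).
\end{equation}
Here $U$ is the sum of the energy shifts of fast atoms. These are $(c_n+c_s)n_\pm-v_\pm^2/2$ for $r=\pm$, and $X-(v_+^2+v_-^2)/4$ for $r=0$, so that
\begin{equation}
\label{eq:U}
U=(c_n+2c_s)n-q-\tfrac34(v_+^2+v_-^2)=(4c_n+2c_s)n-3\mu+2q .
\end{equation}

The term $n_TU$ is comparable to $F_0$ when $n_T\sim n$, and has to be included at zeroth order, as in Popov's theory \cite{Popov}. The saturated cloud gives all three components the same Hartree--Fock self-energy $\Sigma=(4c_n+2c_s)n_T$. We absorb it into $\tilde\mu=\mu-\Sigma$. To compensate, $n_T$ is subtracted from every normal propagator that begins and ends on the same vertex.

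Let $\nu_\pm$ be the mean-field densities at $\tilde\mu$, and $\Omega_0$ the mean-field grand potential. Up to terms depending only on $T$ and $q$, the one-loop grand potential is
\begin{equation}
\Omega_0(\tilde\mu)+\Phi-\Sigma\,(\nu_++\nu_-)=\Omega_0(\tilde\mu)-3n_T\tilde\mu+\Phi_R,\qquad
\Phi_R=\Phi-\Phi_{\rm id}-n_TU,
\end{equation}
where $\Phi$ and $U$ are evaluated at $\nu_\pm$ and we used the second form of \eqref{eq:U}. The remainder $\Phi_R$ is of relative order $\eta$ at all temperatures. The term $-3n_T\tilde\mu$ only adds $3n_T$ to the density. After the Legendre transformation we therefore have $F=F_0+\Phi_R$, evaluated at $\nu_\pm=n_\pm-\frac32n_T$, apart from terms at most linear in $n$. Since $U''=-\frac32\rho_2\tr A^2$, we arrive at the main result,
\begin{equation}
\label{eq:main}
\boxed{\;v_c^2=\rho_2+\frac32n_T\rho_2\tr A^2
+\sum_{j=0,1,2}\intk\Big[\Big(\frac12+f_j\Big)\omega_j''-\frac{f_j(1+f_j)}{T}\,\omega_j'^{\,2}\Big].\;}
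\end{equation}
In this formula $\omega_j=E_j+c_2k_x$, the derivatives are those of Eqs.~\eqref{eq:der}, and $n$ is replaced by $\nu$ throughout, at fixed $m$.

For $T\lesssim\rho_1$ one has $n_T/n=O(\eta)$. Because $\partial\rho_2/\partial n_r=\rho_2\alpha_r^2$, the second term of \eqref{eq:main} then cancels the effect of the replacement $n\to\nu$ to first order. In that range we use the equivalent form \eqref{eq:shift}.

For the third point, note that diagrams without soft lines give ordinary powers of $\eta$. The soft static fluctuations are described by a single phase $\phi$, with the free energy
\begin{equation}
\label{eq:KP}
\int d^3r\,\Big\{\frac12\Big[s(\partial_x\phi)^2+\frac{c_2}{2}(\nabla_\perp\phi)^2+\gamma(\partial_x^2\phi)^2\Big]
+\lambda(\partial_x\phi)^3+\dots\Big\}.
\end{equation}
This is the Kadomtsev-Petviashvili form, familiar from nearly sonic solitary waves \cite{JR}. At mean-field level $s=\delta$, $\gamma=1/(8c_2)$ and $\lambda\propto A_{22}$. In units where $c_2=1$ we thus have $\lambda^2T=O(\eta)$. As usual we put the renormalized $s$ in the propagators and treat $\delta-s$ as a counterterm.

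Consider modes with $k_x\sim\kappa$ and $k_\perp\sim\kappa^2$, where $s^{1/2}\lesssim\kappa\lesssim\min(1,T^{1/3})$. Each new loop adds two vertices $\lambda/T$, three propagators $T/\kappa^2$ of $\partial_x\phi$, and a momentum volume $\kappa^5$. The $L$-loop correction to $s$ is therefore of order
\begin{equation}
\label{eq:count}
\kappa^2\,(\lambda^2T/\kappa)^L .
\end{equation}
Vertices with more fields or derivatives are less singular. A loop added by a quartic vertex, for instance, carries a factor proportional to $T\kappa$.

The term $L=1$ is dominated by the largest $\kappa$ and is contained in \eqref{eq:main}. The term $L=2$ is logarithmic. The terms $L\ge3$ are dominated by $\kappa\sim s^{1/2}$, and they are smaller than $(\lambda^2T)^2$ as long as $s\gg(\lambda^2T)^2$. Consequently
\begin{equation}
s=v_c-v_0+O(\eta s^{1/2})+O(\eta^2\ln s)
\end{equation}
down to $s\sim\eta^2$, with $v_c$ given by \eqref{eq:main}. The relative error of \eqref{eq:main} is thus $O(\eta^2\ln\eta)$.

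For $\lambda\ne0$ the threshold is in any case rounded at second order. By the same scaling, the activation barrier of \eqref{eq:KP} is of order $s^{1/2}/\lambda^2$, and it falls to $T$ at $s\sim(\lambda^2T)^2$. Nor can an instability at a nonzero wave number change the first order. At the scale $\kappa$ the mean-field stiffness grows by a term of order $\kappa^2$, while the one-loop term changes by $O(\eta\kappa)$, so the possible gain is $O(\eta^2)$.

\section{Temperature dependence of the critical velocity}
\label{sec:regions}

At the lowest temperatures the thermal part of \eqref{eq:Phipp} comes from spin waves running almost exactly upstream, with $k\propto T^{1/3}$ and $1+\xi\propto T^{2/3}$. Up to relative corrections of order $T^{2/3}$,
\begin{equation}
\label{eq:soft}
\omega_2=c_2k(1+\xi)+\gamma k^3,\qquad \omega_2'=s'k,\qquad\omega_2''=s''k,
\end{equation}
with $s'=\frac32c_2A_{22}$. The density branch contributes $O(T^4)$, and a gapped third branch is exponentially small. Integrating first over $\xi$, we find
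\begin{subequations}
\begin{align}
\intk k^2\frac{f_2(1+f_2)}{T}&\simeq\frac{1}{4\pi^2c_2}\int_0^\infty\frac{k^3\,dk}{e^{\gamma k^3/T}-1}
=\frac{\Gamma(\frac13)\zeta(\frac43)}{36\pi^2c_2}\Big(\frac T\gamma\Big)^{4/3},\\
\intk kf_2&\simeq-\frac{T}{4\pi^2c_2}\int_0^\infty k^2\ln\big(1-e^{-\gamma k^3/T}\big)\,dk=\frac{T^2}{72c_2\gamma}.
\label{eq:intT2}
\end{align}
\end{subequations}
For a magnetized gas $s'\ne0$, and the first integral dominates:
\begin{subequations}
\label{eq:T43}
\begin{align}
v_c^2(T)-v_c^2(0)&\simeq-\frac{\Gamma(\frac13)\zeta(\frac43)}{36\pi^2}\,\frac{s'^{\,2}}{c_2}\Big(\frac T\gamma\Big)^{4/3}
\label{eq:T43a}\\
&=-\frac{\Gamma(\frac13)\zeta(\frac43)}{\pi^2}\,A_{22}^2\,c_2^{7/3}\,T^{4/3}.
\label{eq:T43b}
\end{align}
\end{subequations}
The numerical factor in the last line is $0.977$. As $T\to0$ this shift exceeds any term proportional to the density of thermal atoms, which is how temperature enters the low-temperature formula of \cite{Szirmai}.

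The form \eqref{eq:T43a} does not require $na^3\ll1$. Suppose only that at $T=0$ the Landau threshold is set by the long spin waves alone, and that their exact dispersion is $c_2k+\gamma k^3+\dots$ with $\gamma>0$. Replace $F_0$ by the exact ground-state energy density, and normalize its null vector by $\sum_r\delta n_r\delta v_r=-c_2$. A common boost $v_0$ adds $v_0\sum_rn_rv_r+nv_0^2/2$ to this energy, so $F_0''=2c_2(c_2-v_0)$ holds exactly. Equation \eqref{eq:soft} also remains valid. In it $s'$ is now the derivative, along the null vector, of the upstream wave speed that follows from \eqref{eq:hydro}.

The thermal spin waves have $\kappa\sim T^{1/3}$. By \eqref{eq:count} their loop parameter is $\lambda^2T^{2/3}$, which tends to zero at any coupling. They therefore form an ideal gas at leading order, and \eqref{eq:T43a} holds with the exact $c_2$, $\gamma$ and $s'$, up to terms $O(T^2\ln T)$.

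We return to the dilute gas. For $m=0$ we have $s'=0$. Equation \eqref{eq:der2} at $\xi=-1$ gives $s''=-(c_2/n)(4c_n+5c_s)/(c_n-c_s)$. At the isotropic point the third branch is soft as well, with $\omega_0''=-c_2k/(2n)$. The integral \eqref{eq:intT2} equals $T^2/9$, and so
\begin{equation}
\label{eq:T2}
v_c^2(T)-v_c^2(0)\simeq-\frac{c_2T^2}{n}\times
\begin{cases}
\dfrac{4c_n+5c_s}{9(c_n-c_s)}, & m=0,\ q<0,\\[3mm]
\dfrac{c_n+c_s}{2(c_n-c_s)}, & m=0,\ q=0 .
\end{cases}
\end{equation}

When $c_s\ll c_n$, as in sodium, there is a second region, $c_sn,|q|\ll T\ll c_nn$. Here the density branch is frozen and the two spin branches are nearly free, $E_{0,2}\simeq e$. Equations \eqref{eq:der} and \eqref{eq:Alimit} reduce to
\begin{equation}
\omega_2'\simeq-A_{22}p,\quad
\omega_2''\simeq-\frac2n\big[\rho_2(1+\xi^2)-p\big],\quad
\omega_0'\simeq-\bar\alpha p,\quad
\omega_0''\simeq-\rho_2\tilde\alpha^2 .
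\end{equation}
The required integrals are $\intk f=n_T$ and $\intk p^2f(1+f)/T=-\intk pf=\rho_2n_T$. Branch 2 contributes $-\rho_2n_T[14/(3n)+A_{22}^2]$ to $\Phi''$. Branch 0 contributes $-\rho_2n_T(\bar\alpha^2+\tilde\alpha^2)=-\rho_2n_T(1/n+A_{22}^2/2)$. Their sum is
\begin{equation}
\label{eq:mid}
v_c^2(T)-v_c^2(0)\simeq-\frac{c_sn_T}{3}\Big(17+\frac{m^2}{n^2}\Big).
\end{equation}
At $m=0$ this is almost three times the shift $-2c_sn_T$ that the depletion of the condensate alone would give.

The third region, $T\gg c_n\nu$, covers most of the condensed phase of a dilute gas. By \eqref{eq:highT} the correction is $\Phi_{\rm cl}''$, up to relative terms of order $(\rho_1/T)^{1/2}$. At zero frequency the left-hand side of \eqref{eq:disp0} is $e^2+2We+G^2$, where
\begin{equation}
W=X-w^2/2-\xi^2\bar v^2,\qquad G^2=(X-w^2/2)^2-Y^2 .
\end{equation}
We factorize this polynomial and the determinant \eqref{eq:disp12}, and use the finite part $\intk\ln(k^2+z)=-z^{3/2}/(6\pi)$ in each direction. The result is
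\begin{equation}
\label{eq:cl}
\Phi_{\rm cl}=-\frac{T}{3\pi}\int_0^1d\xi\,\Big[2\tr\big(K-\xi^2\hat v^2\big)^{3/2}+(2W-G)\sqrt{W+G}\Big].
\end{equation}

The first term is most easily differentiated before the radial integration. By \eqref{eq:M} it equals $\frac T2\intk\ln\det\mathcal L$, with
\[
\mathcal L=k^2/4+K(1+\varepsilon A)-\xi^2\rho_2(1-\varepsilon A)^2 .
\]
We have $(\ln\det\mathcal L)''=\tr[\mathcal L^{-1}\mathcal L''-(\mathcal L^{-1}\mathcal L')^2]$, where $\mathcal L'=(K+2\xi^2\rho_2)A$ and $\mathcal L''=-2\xi^2\rho_2A^2$. The radial integrals follow from $\intk(k^2/4+z)^{-1}=-2\sqrt z/\pi$ by partial fractions. We obtain
\begin{equation}
\label{eq:high}
v_c^2=\rho_2-\frac{Tc_2^3}{\pi}\sum_{i,j=1,2}A_{ij}^2J_{ij}
-\frac{T}{3\pi}\int_0^1d\xi\,\Big[(2W-G)\sqrt{W+G}\Big]'',
\end{equation}
with $n$ replaced by $\nu$, and
\begin{equation}
J_{ij}=\int_0^1d\xi\,\bigg[\frac{(R_i+2\xi^2)(R_j+2\xi^2)}{\ell_i+\ell_j}-\xi^2(\ell_i+\ell_j)\bigg].
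\end{equation}
Here $\ell_j=(R_j-\xi^2)^{1/2}$, $R_1=R=\rho_1/\rho_2$ and $R_2=1$. The integrals are elementary, since $1/(\ell_1+\ell_2)=(\ell_1-\ell_2)/(R-1)$. With $\theta=\arcsin R^{-1/2}$,
\begin{subequations}
\begin{align}
J_{22}&=\pi,\qquad J_{11}=2R^2\theta-\frac{3R+2}{2}\sqrt{R-1},\\
J_{12}&=\frac{1}{R-1}\bigg[\frac{R^2(3R+7)}{8}\,\theta-\frac{9R^2-5R-34}{24}\sqrt{R-1}-\frac{\pi(7R+3)}{16}\bigg].
\end{align}
\end{subequations}

At the isotropic point $W'=0$ and $W''=-\rho_2/\nu$, while $G$ enters only at order $G^2=O(\varepsilon^4)$. The last term of \eqref{eq:high} is then $Tc_2^3/(4\nu)$, and
\begin{equation}
\label{eq:iso}
v_c^2=c_s\nu\bigg[1-\Big(\frac2\pi J_{12}-\frac14\Big)T\sqrt{\frac{c_s}{\nu}}\bigg],\qquad R=\frac{c_n}{c_s}.
\end{equation}
For $c_s/c_n=0.03$ the coefficient in parentheses is $4.06$. With $a=2.8\,$nm and $n=10^{14}\,\mathrm{cm}^{-3}$, at half the ideal-gas condensation temperature, the correction in the square bracket is $0.28$. The effect is thus large under ordinary conditions, although at this size the next terms will also matter.

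For $c_s\ll c_n$ and any magnetization, the sum in \eqref{eq:high} is dominated by $J_{12}\simeq\frac43\sqrt R$. This gives
\begin{equation}
\label{eq:highsmall}
v_c^2\simeq\frac{4c_s\nu_+\nu_-}{\nu}\bigg[1-\frac{8T}{3\pi}\sqrt{\frac{c_n}{\nu}}\bigg].
\end{equation}
The prefactor has the form of the medium-temperature result of \cite{Szirmai}, but with the condensate density instead of the total density in the denominator. The relative correction is governed by the large coupling $c_n$.

We can now compare $v_c$ with the hydrodynamic spin-wave speed $c_{\rm sw}$ of the gas at rest. At $m=0$ the variables $m$ and $w$ decouple by symmetry from density, entropy and momentum. They obey \eqref{eq:hydro} also at $T>0$, so $c_{\rm sw}^2=F_{mm}F_{ww}$ at $v_0=0$, where subscripts denote derivatives. For $q<0$ and low temperature these derivatives have only the usual phonon corrections of order $T^4$ (cf.~\cite{BPS}). Equation \eqref{eq:T2} then implies $v_c<c_{\rm sw}$.

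At high temperature and $c_s\ll c_n$ we expand the large eigenvalue in \eqref{eq:cl}. With $z=(T/\pi)\sqrt{c_n/\nu}$, the part of $\Phi_{\rm cl}$ that depends on $m$ and $v_r$ is $-z(c_sm^2-\frac13\sum_r\nu_rv_r^2)$. Therefore
\begin{equation}
F_{mm}=c_s(1-2z),\qquad F_{ww}=\nu\big(1+\tfrac23z\big),\qquad F_{mw}=v_0\big(1+\tfrac23z\big).
\end{equation}
The threshold condition $F_{mw}^2=F_{mm}F_{ww}$ reproduces \eqref{eq:highsmall} at $m=0$, and shows that
\begin{equation}
\frac{v_c}{c_{\rm sw}}\simeq1-\frac{2T}{3\pi}\sqrt{\frac{c_n}{\nu}} .
\end{equation}
The two speeds differ because $F_{mw}$ no longer has its Galilean value $v_0$.

The scalar gas is obtained by keeping one branch, with $\rho_2=g\nu$, $A_{22}^2=1/\nu$ and $\nu=n-n_T$. At low temperature it obeys \eqref{eq:T43b}. At high temperature $J_{22}=\pi$ gives
\begin{equation}
\label{eq:scalar}
v_c^2\simeq g\nu\Big(1-T\sqrt{g/\nu}\Big).
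\end{equation}
The Hartree--Fock-RPA result \cite{NG} is $v_c^2=gn_c(1-B)/(1+B)$, where
\[
B=\frac{2g\,\mathrm{Li}_{1/2}(Z)}{T\Lambda^3},\quad
n_c=n-\frac{\mathrm{Li}_{3/2}(Z)}{\Lambda^3},\quad
Z=e^{(v_c^2/2-gn_c)/T},\quad \Lambda^2=\frac{2\pi}{T}.
\]
In the same limit $B\simeq(T/\pi)\sqrt{g/\nu}$ and $n_c\simeq\nu(1+B/2)$. That approximation therefore has the form \eqref{eq:scalar}, but with the coefficient $3/(2\pi)\approx0.48$ in place of $1$.

In summary, Eq.~\eqref{eq:main} gives the critical velocity of the P2 phase through first order in the dilute-gas expansion. Its limiting forms are \eqref{eq:T0} at zero temperature, \eqref{eq:T43} and \eqref{eq:T2} at low temperature, \eqref{eq:mid} between the spin and density interaction energies, and \eqref{eq:high} above them. The P1 phase, with its single condensed component, and the critical regions at the phase boundaries are outside the scope of this calculation.

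\end{document}
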